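\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CL}{\mathbf{CL9}}
\newcommand{\PCL}{\mathbf{PCL9}}
\newcommand{\sqc}{\mathbin{\bigtriangleup}}
\newcommand{\sqd}{\mathbin{\bigtriangledown}}
\newcommand{\tgc}{\curlywedge}
\newcommand{\tgd}{\curlyvee}
\newcommand{\val}{\operatorname{val}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Sequential computability logic over an arbitrary undecidable predicate,\\
with exact winning probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In computability logic, a formula is valid if a machine can win the game it denotes
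under each interpretation of its atoms. Japaridze's system $\CL$ axiomatizes validity
for negation and the parallel, choice and sequential connectives. His completeness
theorem refutes each non-theorem with specially constructed $\Delta_2$ predicates.

We show that Boolean combinations of instances of \emph{any one undecidable predicate}
suffice, and that the combinations need not depend on the predicate. This is optimal:
over a decidable predicate the logic collapses to classical logic. We also determine
exactly how well a probabilistic machine can play a non-theorem. Adding one rule to
$\CL$ gives a sound and complete calculus for winning probabilities. Each formula has
a computable rational value. The value is $1$ just for the theorems of $\CL$, and it is
$0$ for every non-theorem without elementary atoms. Below every nonzero Turing degree
there is a single interpretation under which every formula has exactly its value as its
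optimal winning probability. For deterministic machines we also find the corresponding
threshold when toggling connectives are present.
\end{abstract}

\noindent\emph{MSC}: primary: 03B47; secondary: 03D30; 03F50; 68Q10; 91A05

\smallskip
\noindent\emph{Keywords}: Computability logic; Game semantics; Sequential operators;
Probabilistic machines; Bounded queries

\section{Introduction}\label{sintro}

Computability logic \cite{Jap03,Japfin} treats a computational problem as a game between
a machine $\top$ and an environment $\bot$. It asks which combinations of problems can
be solved whatever the constituent problems are. For the propositional language with
parallel ($\wedge,\vee$), choice ($\sqcap,\sqcup$) and sequential ($\sqc,\sqd$)
connectives, the answer is the main theorem of \cite{Japseq}.

\begin{theorem}[Japaridze]\label{old}
A formula $F$ is provable in $\CL$ iff it is valid. A proof can be effectively turned
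into a machine that wins $F$ under all interpretations. An unprovable $F$ is incomputable
under some interpretation that sends its elementary atoms to finitary $\Delta_2$
predicates and its general atoms to games
\begin{equation}\label{two}
(B^1_1\sqcup\dots\sqcup B^1_m)\sqcap\dots\sqcap(B^m_1\sqcup\dots\sqcup B^m_m),
\end{equation}
where the $B^a_b$ are finitary $\Delta_2$ predicates.
\end{theorem}

The completeness half leaves two questions. First, its predicates are made to order from
an enumeration of all machines. Would more principles become valid over predicates that
are only mildly undecidable, such as those built from one low recursively enumerable set?
Second, the theorem says that each deterministic machine loses at least one play. Could a
machine that tosses coins still win with high probability, and how high?

This paper answers both questions completely.
\begin{itemize}
\item In Theorem~\ref{old}, the $\Delta_2$ predicates can be replaced by Boolean
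combinations of $A(x_1),\dots,A(x_n)$, where $A$ is an arbitrary undecidable predicate.
The combinations are computed from $F$ alone (Corollary~\ref{det}). Thus $\CL$ is complete
over $A$ if and only if $A$ is undecidable (Corollary~\ref{dich}).
\item A system $\PCL$, with the four rules of $\CL$ and one more, derives exactly the
winning probabilities that can be guaranteed under all interpretations. The guarantee may
depend on the truth values of the elementary atoms, so one-sided and two-sided error are
both covered. Completeness again holds over every undecidable $A$. It even holds for one
fixed interpretation, truth-table reducible to $A$, that serves all formulas at once
(Theorem~\ref{main}).
\item With toggling connectives and deterministic machines, the condition on $A$ that is
necessary and sufficient for completeness becomes ``$A$ is not $\Delta_2$''
(Theorem~\ref{tog}).
\end{itemize}

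Later work on this part of computability logic has enlarged the language, as in the system
$\mathbf{CL13}$ of \cite{Japtog}, or has replaced rules in the style of $\CL$ by cirquent
calculi for the parallel and choice connectives \cite{Jap16,Jap18}. Uniform and nonuniform
validity are compared in \cite{MV}. To our knowledge, none of that work treats either of
the two questions.

Several ingredients are borrowed. The soundness argument adapts the one in \cite{Japseq}.
The replacement of general atoms by ``molecules'' comes from \cite{Japcl2,Japseq}; we add
secret keys to the molecules. Our substitute for diagonalization rests on Beigel's
Nonspeedup Theorem \cite{Bei,BGGO}. Describing an uninformed player's guarantee by a vector
of payoffs is standard in games with incomplete information \cite{Bla,AM}, and
Lemma~\ref{kuhn} is an argument in the manner of Kuhn \cite{Kuhn}. Asking for one
interpretation for all formulas is modeled on the uniform version of Solovay's theorem in
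provability logic.

\section{The connectives and some examples}\label{stour}

Elementary atoms $p,q,\dots$ stand for predicates, that is, games without moves. General
atoms $P,Q,\dots$ stand for arbitrary static games. Negation exchanges the players. In
$G\vee H$ both games are played, and $\top$ needs to win one. In $G\sqcup H$ it must choose
a component and win it. In $G\sqd H$ play starts in $G$, and $\top$ may at any time abandon
$G$ for $H$ by a \emph{switch}. The other player has to acknowledge this by a \emph{catch-up
switch} before it can move in $H$. The three conjunctions are dual, and $G\to H$ means
$\neg G\vee H$.

By guessing, a machine wins $p\sqcup\neg p$ with probability $1/2$. It also wins
$p\sqd q\to p\sqcup q$ with probability $1/2$, by choosing $p$ or $q$ at random. Our results
show that neither number can be improved. They also show that no positive probability can
be guaranteed for $P\sqcup\neg P$ or $P\sqd Q\to P\sqcup Q$.

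Two further examples show what the general theory has to allow for.

\begin{example}\label{exeps}
Consider $\neg p\sqd p\sqd\neg p$. Let $p$ be a Boolean combination of
$A(x_1),\dots,A(x_n)$ with $A$ recursively enumerable. As $A$ is enumerated, $p$ looks true
during at most $N=n+1$ intervals of time. Let $S_i$ be the strategy that switches when the
$i$th interval begins and again when it ends. If $p$ is false, all of $S_1,\dots,S_N$ win.
If $p$ is true, exactly one does. Use each $S_i$ with probability $1/(2N-1)$, and with the
remaining probability switch exactly once. In both cases this wins with probability
$N/(2N-1)>1/2$. The value of the formula, as defined in Section~\ref{slogic}, is $1/2$.
So Boolean combinations can in general only approach the value.
\end{example}

\begin{example}\label{exmol}
Consider $P\vee P\to P$, where $P$ has the form (\ref{two}). The machine passes the
environment's question in the consequent to both copies in the antecedent. When the first
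answer arrives, it picks one of the two copies at random and commits to repeating that
copy's answer. If the first answer is correct, picking its copy wins. If it is wrong,
picking the other copy wins. So the machine wins with probability at least $1/2$. Yet the
formula is unprovable in $\CL$, and its value is $0$. To obtain exact probabilities we
therefore need games deeper than (\ref{two}).
\end{example}

\section{Formal definitions}\label{sdef}

Games, valuations, runs and hard-play machines (HPMs) are as in \cite{Japfin}, and the
sequential operations are as in \cite{Japseq}. A game assigns a constant game to each
valuation of the variables in $\N=\{1,2,\dots\}$. A machine can read the valuation but does
not know the interpretation. We identify a unary predicate $A$ with its characteristic
function and write $A(\vec c\,)$ for the string $A(c_1)\dots A(c_n)$.

A run $\Delta$ is a \emph{$\top$-delay} of $\Gamma$ if each player has the same sequence of
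moves in both, and each move of $\top$ that follows a given move of $\bot$ in $\Gamma$ also
follows it in $\Delta$. In a static game this has three consequences:
\begin{itemize}
\item[(D1)] if $\Gamma$ is won by $\top$, so is $\Delta$;
\item[(D2)] if $\Delta$ is $\top$-illegal, so is $\Gamma$;
\item[(D3)] if $\Gamma$ is $\bot$-illegal, so is $\Delta$.
\end{itemize}
Here a run is $\wp$-illegal if its first illegal move is made by $\wp$, who then loses it.
(D1) is part of the definition of ``static'', and the other two are Lemma~4.7 of
\cite{Jap03}. All connectives used in this paper preserve the static property
\cite{Jap03,Japseq,Japtog}.

A \textbf{probabilistic machine} is an HPM that may toss a private fair coin in each clock
cycle. In a cycle, the environment first makes finitely many moves, and then the machine
makes at most one. An \textbf{environment strategy} is any function that determines the
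environment's moves from the current time, the earlier moves and their times.

A \textbf{world} of a formula $F$ is a truth assignment to its nonlogical elementary atoms.
If it has no such atoms, $F$ is \textbf{general-base} and has one world. If it has no general
atoms, $F$ is \textbf{elementary-base}. A \textbf{profile} for $F$ is a function from its
worlds to $[0,1]$. Profiles are ordered pointwise, and a number denotes a constant profile.

\begin{definition}
A probabilistic machine \textbf{solves $F$ under $^*$ with profile $w$} if, for each
valuation $e$ and each environment strategy, it wins $e[F^*]$ with probability at least
$w(v)$. Here $v$ is the world given by the truth values of the predicates $p^*$ at $e$.
(Inner probability is meant if the event is not measurable.) The formula $F$ is
\textbf{$w$-valid} if such a machine exists for each interpretation $^*$.
\end{definition}

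An ordinary solution of $F^*$ is in particular a solution with profile $1$.

\begin{definition}
A \textbf{Boolean scheme} for $F$ assigns to each elementary atom of $F$ a Boolean
combination of expressions $\mathsf A(x_1),\dots,\mathsf A(x_n)$, and to each general atom a
$\wedge,\vee,\sqcap,\sqcup$-combination of such Boolean combinations. Reading the letter
$\mathsf A$ as a unary predicate $A$ gives an interpretation, the \textbf{instance of the
scheme at $A$}. These instances are the \textbf{Boolean interpretations over $A$}.
\end{definition}

A function $h$ is \textbf{computable with $k$ mind changes} if $h(x)=\lim_s h_s(x)$, where
$h_s(x)$ is computable from $s$ and $x$, and for each $x$ we have $h_{s+1}(x)\ne h_s(x)$ at
most $k$ times.

\section{Logic $\PCL$}\label{slogic}

Formulas are those of $\CL$. They are built from $\top$, $\bot$, atoms and negated atoms by
$\wedge,\vee,\sqcap,\sqcup,\sqc,\sqd$, each of any arity at least $2$. A \textbf{surface}
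occurrence is one that is not inside a choice connective and lies in the first component of
every sequential subformula that properly contains it.

Fix a formula $F$ and number its occurrences of general literals. We consider the formulas
reachable from $F$ by the following \textbf{steps}, which act on surface occurrences.
\begin{itemize}
\item A \emph{choice} replaces $G_1\sqcup\dots\sqcup G_n$ or $G_1\sqcap\dots\sqcap G_n$ by
some $G_i$. It is a $\top$-step for $\sqcup$ and a $\bot$-step for $\sqcap$.
\item A \emph{switch} deletes the first component of a sequential subformula; if one component
remains, it replaces the subformula. It is a $\top$-step for $\sqd$ and a $\bot$-step for $\sqc$.
\item A \emph{match} is a $\top$-step. It replaces literals $P$ and $\neg P$, numbered $i$
and $j$, by $q_{ij}$ and $\neg q_{ij}$, where $q_{ij}$ is a new elementary atom.
\end{itemize}
Each step lowers the total number of choice symbols, sequential symbols and general literals.
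Hence there are only finitely many sequences of steps from $F$.

The \textbf{elementarization} $\|H\|$ of $H$ is obtained by reducing each sequential subformula
to its first component, and then replacing surface $\sqcap$-subformulas by $\top$, and surface
$\sqcup$-subformulas and general literals by $\bot$. For $H$ reachable from $F$ and a world $v$
of $F$, we say that $H$ \textbf{holds in} $v$ if $\|H\|$ is true under every truth assignment
that extends $v$. Worlds and profiles always refer to the original $F$, so they give no values
to the atoms $q_{ij}$.

\begin{definition}
The system $\PCL$ derives judgments $H:w$, where $w$ is a rational-valued profile, by the
following rules.
\begin{description}
\item[Wait:] Infer $H:w$ from the judgments $H':w$ for all results $H'$ of a $\bot$-step from
$H$, provided that $H$ holds in every world $v$ with $w(v)>0$.
\item[Choose, Switch, Match:] Infer $H:w$ from $H':w$, where $H'$ results from $H$ by a
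$\top$-step of the respective kind.
\item[Mix:] Infer $H:w$ from $H:w_1,\dots,H:w_n$, provided that $w\le\sum_i\lambda_iw_i$ for
specified rational $\lambda_i\ge0$ with sum $1$.
\end{description}
\end{definition}

If Mix is omitted and every profile is $1$, this is $\CL$, up to the names of the atoms that
Match introduces.

\begin{example}
Let $w_1$ and $w_2$ be the $0/1$-valued truth tables of $\neg q\vee p$ and $\neg p\vee q$.
Here is a proof of $p\sqd q\to p\sqcup q$ with profile $1/2$.
\[
\begin{array}{lll}
1. & \neg q\vee p:w_1 & \text{Wait, no premises}\\
2. & (\neg p\sqc\neg q)\vee p:w_1 & \text{Wait, from 1}\\
3. & (\neg p\sqc\neg q)\vee(p\sqcup q):w_1 & \text{Choose, from 2}\\
4. & \neg q\vee q:w_2 & \text{Wait, no premises}\\
5. & (\neg p\sqc\neg q)\vee q:w_2 & \text{Wait, from 4}\\
6. & (\neg p\sqc\neg q)\vee(p\sqcup q):w_2 & \text{Choose, from 5}\\
7. & (\neg p\sqc\neg q)\vee(p\sqcup q):1/2 & \text{Mix, from 3 and 6 with equal weights}
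\end{array}
\]
\end{example}

To describe all derivable profiles, define sets of real-valued profiles by recursion:
\begin{align*}
U(H)&=\{w: w(v)=0\text{ whenever $H$ does not hold in $v$}\}\ \cap\bigcap_{H\to_\bot H'}W(H'),\\
W(H)&=\text{the convex hull of}\quad U(H)\ \cup\bigcup_{H\to_\top H'}W(H').
\end{align*}
Here $H\to_\wp H'$ means that a $\wp$-step leads from $H$ to $H'$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item $W(H)$ is a nonempty, downward closed polytope with rational vertices, and it can be
computed.
\item For rational $w$, $\PCL\vdash H:w$ iff $w\in W(H)$.
\item $1\in W(F)$ iff $\CL\vdash F$.
\item If $F$ is general-base, then $W(F)$ is $\{0\}$ or $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All clauses go by induction on the length of the longest sequence of steps.

(1) Finite intersections and convex hulls of rational polytopes are computable rational
polytopes. All the sets contain $0$. They are closed under multiplying a coordinate by a number
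in $[0,1]$, since both operations preserve this property.

(2) Each rule preserves membership in $W$. Conversely, a rational point of $W(H)$ is a rational
convex combination of vertices of $U(H)$ and of the sets $W(H')$ with $H\to_\top H'$. By the
induction hypothesis, each of these vertices is derivable for $H$ by one of the first four
rules. Apply Mix.

(3) The profile $1$ is an extreme point of the cube of all profiles. So it belongs to $W(H)$
iff it belongs to $U(H)$ or to some $W(H')$ with $H\to_\top H'$. This is the recursion that
defines provability in $\CL$.

(4) There is one world, and the pair of sets $\{0\},[0,1]$ is closed under the operations used.
\end{proof}

The \textbf{value} $\val(F)$ is the largest constant profile in $W(F)$. It is a rational number
computable from $F$. We write $(w-\varepsilon)^+$ for the profile $\max(w-\varepsilon,0)$.

Our main theorem follows. Clause (a) is proved in Section~\ref{ssound} and clauses (b) and (c)
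in Section~\ref{scompl}. The first sentence is immediate from (a) and (c).

\begin{theorem}\label{main}
For every formula $F$ and rational profile $w$, $\PCL\vdash F:w$ iff $F$ is $w$-valid. Moreover:
\begin{itemize}
\item[(a)] From a proof of $F:w$ one can effectively construct a probabilistic machine that
solves $F$ with profile $w$ under all interpretations.
\item[(b)] From $F$ and a rational $\varepsilon>0$ one can effectively construct a Boolean scheme
with the following property. For every undecidable $A$ and every rational $w$, if some
probabilistic machine solves $F$ with profile $w$ under the instance of the scheme at $A$, then
$\PCL\vdash F:(w-\varepsilon)^+$.
\item[(c)] For every undecidable $A$ there is a single interpretation $^\circ$ such that, for all
$F$ and all rational $w$, some probabilistic machine solves $F$ under $^\circ$ with profile $w$
iff $\PCL\vdash F:w$. Under $^\circ$, every atom depends on just one variable $x$. For each value
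of $x$ it denotes a finite game, whose full description is computable from $x$ and the atom by a
truth-table reduction to $A$.
\end{itemize}
\end{theorem}

By Example~\ref{exeps}, clause (b) is false with $\varepsilon=0$. By Example~\ref{exmol}, it is
false if general atoms must have the form (\ref{two}). That form does suffice when we only want
to separate theorems from non-theorems.

\begin{corollary}\label{det}
If $\CL\nvdash F$, one can effectively find a Boolean scheme, with all general atoms of the form
{\rm(\ref{two})}, and a rational $\delta>0$ with the following property. Under the instance of the
scheme at any undecidable $A$, no probabilistic machine solves $F$ with profile $1-\delta$. In
particular, $F$ is incomputable under that instance.
\end{corollary}

\begin{proof}
Let $E_m$ be obtained from $F$ by substituting for the general atoms formulas of the form
(\ref{two}) with pairwise distinct new elementary atoms. By Theorem~\ref{old}, some $E_m$ is
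invalid and hence unprovable. So we can search for an $m$ with $\val(E_m)<1$. Apply clause (b) to
$E_m$ with $\varepsilon=\delta=(1-\val(E_m))/3$.
\end{proof}

The \textbf{classical reading} of a formula treats all conjunctions as $\wedge$, all disjunctions
as $\vee$, and all atoms as propositional letters.

\begin{corollary}\label{dich}
Let $L(A)$ be the set of formulas that are computable under all Boolean interpretations over $A$.
If $A$ is undecidable, $L(A)$ is the set of theorems of $\CL$. If $A$ is decidable, $L(A)$ is the
set of formulas whose classical reading is a tautology.
\end{corollary}

\begin{proof}
The first claim follows from Corollary~\ref{det} and the soundness of $\CL$.

A player $\top$ who knows the world wins every elementary-base formula whose classical reading is
true in that world. Indeed, it chooses or switches to a true component of each true disjunction,
follows its adversary in true conjunctions, and proceeds inductively in the true components.
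Dually, $\bot$ wins if the reading is false. For decidable $A$ a machine can compute the world, so
formulas with tautological readings are in $L(A)$. Any other formula is refuted by interpreting
its atoms as suitable truth constants.
\end{proof}

The next corollary is immediate from Theorem~\ref{main} and Lemma~\ref{poly}.

\begin{corollary}\label{value}
Under the interpretation $^\circ$, the greatest probability with which a machine can be guaranteed
to win $F$ is $\val(F)$, for every $F$. It equals $1$ iff $\CL\vdash F$. If $F$ is general-base and
$\CL\nvdash F$, it equals $0$.
\end{corollary}

Every rational $r/s$ with $0<r<s$ is a value. To see this, let some elementary atoms code a residue
$z$ modulo $s$, and take the $\sqcup$-disjunction of the $s$ statements
$z\in\{i+1,\dots,i+r\}$.

\section{The soundness of $\PCL$}\label{ssound}

We first relate moves to steps, using the definitions of the connectives. A legal move in $F^*$
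either performs a choice or switch step, or is made inside an occurrence of a general literal, or
is \emph{idle}. The idle moves are the catch-up switches and the moves in deleted components. A
player can always perform an available choice or switch step of its own, after making any catch-up
switches it owes. Suppose a legal run performs steps leading from $F$ to $H$. Then its winner is
found by evaluating $\|H\|$, except that each surviving surface occurrence of a general literal is
evaluated by the run played in it.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The machine keeps a pointer into the proof tree, starting at the conclusion. It reads the
environment's moves one at a time, and only at Wait nodes. It acts as follows.
\begin{itemize}
\item At Choose or Switch, it performs the step and goes to the premise.
\item At Match, it \emph{links} the two occurrences. It copies into each of them the environment's
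moves read so far in the other, and goes to the premise.
\item At Mix, it goes to the $i$th premise with probability $\lambda_i$. Fresh coin tosses and
rejection sampling do this exactly, and almost surely in finite time.
\item At Wait, it waits for the next unread move. If that move performs a $\bot$-step, the machine
goes to the corresponding premise, making a catch-up switch if the step was a switch. If the move is
inside a linked occurrence and neither member of the pair has been deleted, the machine copies it to
the other member. Any other move is only recorded.
\end{itemize}

Fix an interpretation, a valuation with world $v$, and an environment strategy. Almost surely the
pointer comes to rest at a Wait node $H:u$, and all moves of the environment are read. Let $\Gamma$
list the moves in the order in which the machine reads or makes them. The actual run is a
$\top$-delay of $\Gamma$. By (D1) it is won whenever $\Gamma$ is. We claim that $\Gamma$ is won if
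$u(v)>0$.

Consider a linked pair, with runs $\Sigma^+$ in $P^*$ and $\Sigma^-$ in $\neg P^*$, taken from
$\Gamma$. Write $\neg\Sigma^-$ for $\Sigma^-$ with the players exchanged. After each batch of copying,
$\Sigma^+$ is a $\top$-delay of $\neg\Sigma^-$. If the position was legal before the batch, neither
$\Sigma^+$ nor $\Sigma^-$ is $\bot$-illegal after it. By (D2) and (D3), neither is $\top$-illegal.
The machine's other moves are plainly legal. So $\Gamma$ is not $\top$-illegal, and we may assume
that it is legal.

If both members of a linked pair survive in $H$, the delay relation also holds between their complete
runs. By (D1), the machine wins at least one of the two. Extend $v$ as follows. If both literals of
$q_{ij}$ survive, make $q_{ij}$ true iff the positive occurrence is won. If only one survives, make
that literal false. Now every true literal of the form $q_{ij}$ or $\neg q_{ij}$ in $\|H\|$ stands at
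an occurrence that the machine wins. Since $u(v)>0$, the formula $\|H\|$ is true under this assignment.
By the monotonicity of $\wedge$ and $\vee$, $\Gamma$ is won, as claimed.

The value at $v$ of the profile under the pointer changes only at Mix, where its conditional
expectation does not decrease. The tree is finite, so
\[
\Pr[u(v)>0]\ \ge\ \mathbb E[u(v)]\ \ge\ w(v).\qedhere
\]
\end{proof}

\section{Preliminaries for the completeness proof}\label{sprel}

We need four tools. The first connects $W(F)$ with a finite game. The second extracts a strategy for
that game from a machine, with boundedly many mind changes. The third makes any undecidable predicate
produce the world in which that strategy does badly. The fourth removes general atoms.

\subsection{Duels and plans}

The \textbf{duel} on $F$ is played in rounds $0,1,\dots$. In each round $\top$ makes a \emph{block},
that is, a possibly empty sequence of $\top$-steps. Then $\bot$ either stops the duel or makes a
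nonempty block of $\bot$-steps. Player $\top$ \emph{wins in the world $v$} if the final formula holds
in $v$. A pure strategy is a function of the history of the duel, and each player has finitely many
of them.

A \textbf{plan} is a probability distribution $\mu$ on the pure strategies of $\top$. Its
\textbf{guarantee} is the profile
\[
g_\mu(v)=\min_\tau\ \Pr[\text{$\mu$ wins against $\tau$ in $v$}],
\]
where $\tau$ ranges over the pure strategies of $\bot$. Thus $\bot$ knows the world and $\top$ does not.

\begin{lemma}\label{kuhn}
For every plan $\mu$ for $F$, $g_\mu\in W(F)$.
\end{lemma}

\begin{proof}
We prove this for duels starting from any reachable $H$, by the same induction as in Lemma~\ref{poly}.
Classify the pure strategies of $\top$ by their first action, which is either a particular $\top$-step
or the empty block. Player $\bot$ sees that action before it has to act. Hence $g_\mu$ is the weighted
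average of the guarantees of $\mu$ conditioned on the classes of positive probability.

If the first action is a step to $H'$, the rest of the conditioned plan is a plan for $H'$. Its
guarantee lies in $W(H')$.

Suppose the first action is the empty block, and let $g$ be the conditioned guarantee. Since $\bot$ may
stop, $g(v)=0$ whenever $H$ does not hold in $v$. Since $\bot$ may make a single step to $H'$, $g$ is at
most the guarantee of a plan for $H'$. By downward closure, $g\in W(H')$ for each such $H'$. So
$g\in U(H)$.

It follows that $g_\mu\in W(H)$.
\end{proof}

\subsection{Patient environments}

A machine never announces that its block is over. The environment will therefore wait until further
moves have become unlikely. No algorithm can tell how long that takes, but a bounded number of guesses
is enough. Below, a \emph{finite valuation} is one that gives the value $1$ to all variables outside an
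explicitly listed finite set.

\begin{lemma}\label{patient}
Given an elementary-base $E$ and a rational $\varepsilon>0$, one can compute a number $k$ with the
following property. From a probabilistic machine $\M$ and a finite valuation $e$, one can compute with
$k$ mind changes a plan $\mu$ for $E$, with rational probabilities, such that for every world $v$ there
is an environment strategy against which $\M$ wins $e[E^*]$ with probability at most
$g_\mu(v)+\varepsilon$, whenever $^*$ yields the world $v$ at $e$.
\end{lemma}

\begin{proof}
The legal runs of $e[E^*]$ form a finite set that depends only on $E$. Let $L$ bound their lengths. Our
environments will move legally, so we may pretend that $\M$ falls silent just before its first illegal
move. This can only raise its probability of winning. Let $d$ bound the number of steps in a duel on $E$,
so that $\bot$ stops by round $d$. Let $T$ be the number of pure strategies of $\bot$, and put
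$\delta=\varepsilon/(d+1)$.

Take clock cycles $t_0<\dots<t_d$, called \emph{checkpoints}. A pure strategy $\tau$ of $\bot$ gives an
environment strategy that acts only at checkpoints. At $t_i$ it treats the steps performed by $\M$ since
the previous checkpoint (or the start) as $\top$'s block in round $i$. It then performs $\tau$'s block,
with the necessary catch-up switches. If $\tau$ stops, it stays silent forever.

Once the checkpoints and the coin tosses are fixed, the responses of $\M$ define a pure strategy of $\top$.
Only the finitely many tosses before $t_d$ matter. So we obtain a plan $\mu(t_0,\dots,t_d)$ with rational
probabilities, computable from $\M$, $e$ and the checkpoints.

Given $t_0,\dots,t_{i-1}$, consider the environment that follows $\tau$ at these checkpoints and does
nothing else. Take the expected number of moves that $\M$ makes against it before cycle $t$, and let
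$N_i(t)$ be the sum of these expectations over all $\tau$. This is a computable rational number,
nondecreasing in $t$ and at most $TL$.

Start with consecutive checkpoints. Search simultaneously for all $i$ for a time $t$ with
$N_i(t)>N_i(t_i)+\delta$. When one is found, set $t_i=t$, reset the later checkpoints to the cycles
immediately after it, and search again. While $t_0,\dots,t_{i-1}$ stay fixed, $t_i$ is changed at most
$K=\lceil TL/\delta\rceil$ times. So the tuple changes at most $k=(K+1)^{d+1}$ times. Let $\mu$ be the
plan for the final tuple. For that tuple,
\begin{equation}\label{settle}
N_i(t)-N_i(t_i)\le\delta\qquad\text{for all $i$ and all $t\ge t_i$.}
\end{equation}

Fix $v$, and choose $\tau$ attaining the minimum in $g_\mu(v)$. If $\tau$ stops at $t_i$, the play is the
one used in the definition of $N_i$. By (\ref{settle}), the probability that $\tau$ stops at $t_i$ and
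$\M$ moves afterwards is at most $\delta$. Hence, with probability at least $1-\varepsilon$, $\M$ makes no
move after $\tau$ stops. In that case the real play and the duel have the same winner.
\end{proof}

\subsection{A fixed point lemma}

We use the following theorem of Beigel \cite{Bei,BGGO}. Its short proof is included to make clear that it
holds relative to an oracle.

\begin{lemma}[Nonspeedup Theorem]\label{beigel}
Let $r\ge1$. Suppose that an algorithm with oracle $Z$, given any $\vec c\in\N^r$, enumerates at most $r$
binary strings of length $r$, one of which is $A(\vec c\,)$. Then $A\le_T Z$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. Let $r>1$. Suppose that for every $\vec c\in\N^{r-1}$ there is a $y$ such that two
strings enumerated for $(\vec c,y)$ share their first $r-1$ bits. Then we can search for such a $y$ and
enumerate the prefixes of length $r-1$. There are at most $r-1$ of them, so induction applies. Otherwise,
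fix a $\vec c$ with no such $y$. To decide $A(y)$, wait for a string that begins with the fixed string
$A(\vec c\,)$ to be enumerated for $(\vec c,y)$, and read its last bit.
\end{proof}

\begin{lemma}\label{fix}
Given $k$ and a finite nonempty set $S$, one can compute $n$ and $f:\{0,1\}^n\to S$ with the following
property. If $A\not\le_T Z$, and $h:\N^n\to S$ is computable with $k$ mind changes relative to $Z$, then
$h(\vec c\,)=f(A(\vec c\,))$ for some $\vec c$.
\end{lemma}

\begin{proof}
Put $r=(k+1)|S|$. Let $\Phi$ be the set of all functions $\{0,1\}^r\to S$, and put $n=r+|\Phi|$. For
$b\in\{0,1\}^r$ and $y\in\{0,1\}^\Phi$, let $f(b,y)=\varphi(b)$ if $y$ is the unit vector of
$\varphi\in\Phi$. Define $f$ arbitrarily elsewhere.

Suppose that $A$ and $h$ violate the conclusion. Since $A$ is not constant, we can fix for each $\varphi$ a
tuple $\vec d_\varphi$ such that $A(\vec d_\varphi)$ is the unit vector of $\varphi$. Then
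\begin{equation}\label{avoid}
h(\vec c,\vec d_\varphi)\ne\varphi(A(\vec c\,))\qquad\text{for all $\vec c\in\N^r$ and $\varphi\in\Phi$.}
\end{equation}
Given $\vec c\in\N^r$, enumerate a string $b$ when a stage $s$ is found at which
$h_s(\vec c,\vec d_\varphi)\ne\varphi(b)$ holds for all $\varphi\in\Phi$. As $\Phi$ is finite,
(\ref{avoid}) shows that $A(\vec c\,)$ is enumerated.

Suppose that $r$ distinct strings $b_1,\dots,b_r$ are enumerated, at stages $s_1\le\dots\le s_r$. Divide them
into $k+1$ consecutive groups of size $|S|$. Choose a $\varphi$ that maps each group onto $S$. The guess
$h_s(\vec c,\vec d_\varphi)$ changes at most $k$ times, so it is constant over the stages of some group. That
constant equals $\varphi(b_i)$ for some $b_i$ in the group. This contradicts the enumeration of $b_i$ at
stage $s_i$.

So fewer than $r$ strings are enumerated. By Lemma~\ref{beigel}, $A\le_T Z$, a contradiction.
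\end{proof}

\subsection{Molecules with keys}

\begin{lemma}\label{mol}
Given $F$ and a rational $\varepsilon>0$, one can compute an elementary-base $E$ with the following properties.
\begin{enumerate}
\item $E$ is obtained from $F$ by substituting, for each general atom, a $\wedge,\vee,\sqcap,\sqcup$-combination
of $\bot$ and literals of new elementary atoms.
\item For every plan $\mu$ for $E$ there is a plan $\mu'$ for $F$ such that each world $v$ of $F$ extends to a
world $v'$ of $E$ with $g_\mu(v')\le g_{\mu'}(v)+\varepsilon$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof idea.}
In the duel on $F$, the truth values of the atoms $q_{ij}$ are in effect chosen by $\bot$ at the very end. In
the duel on $E$, all truth values are fixed in advance. We give $\bot$ back its freedom through secret keys.
By playing a key it makes an occurrence lost for $\top$, overriding all earlier keys. Player $\top$ cannot tell
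a key from a random number, so it learns nothing about the world from these moves.

\begin{proof}
\emph{The formula.} Let $\ell\ge2$ bound the number of occurrences of general literals in $F$, and let $d$ bound
the number of steps in a duel on $F$. Put $R=d+\ell+1$, and choose $m\ge2$ with $2R\ell/m\le\varepsilon$.

A \emph{slot} is a tuple $(P,a,b,r,\sigma)$, where $P$ is a general atom of $F$, $1\le a,b\le\ell$,
$1\le r\le R$ and $\sigma\in\{X,Y\}$. For each slot $s$ take new elementary atoms $k_{s,1},\dots,k_{s,m}$.
For fixed $P,a,b$ define
\begin{align*}
X_r&=\neg k_{s,1}\sqcap\dots\sqcap\neg k_{s,m}, &&\text{where } s=(P,a,b,r,X),\\
Y_r&=k_{s,1}\sqcup\dots\sqcup k_{s,m}, &&\text{where } s=(P,a,b,r,Y),\\
D_r&=(D_{r-1}\wedge X_r)\vee Y_r, &&\text{where } D_0=\bot.
\end{align*}
Write $D^P_{a,b}$ for $D_R$. The formula $E$ results from $F$ by replacing each $P$ with the \emph{molecule}
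\[
(D^P_{1,1}\sqcup\dots\sqcup D^P_{1,\ell})\sqcap\dots\sqcap(D^P_{\ell,1}\sqcup\dots\sqcup D^P_{\ell,\ell}).
\]
Below, ``occurrence $i$'' means the copy of a molecule, or of its negation, that stands in place of the $i$th
general literal. In a positive occurrence $\bot$ chooses $a$ and then $\top$ chooses $b$. In a negative one the
roles are reversed. An occurrence is \emph{open}, with \emph{label} $(P,a,b)$, if both choices have been made and
it has not been deleted. Steps outside the molecules are \emph{outer}. They correspond exactly to the choices and
switches in $F$.

\medskip
\emph{The plan $\mu'$.} It simulates $\mu$ in a duel on $E$ against an imaginary opponent, and repeats the outer
steps of $\mu$ in the real duel on $F$. From time to time it carries out a \emph{service}. The $r$th service has
three parts.
\begin{itemize}
\item[(S1)] In each surface positive occurrence $i$ in which $a$ is still unchosen, the imaginary opponent chooses
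$a=i$. In each surface negative occurrence $j$ in which $a$ is chosen and $b$ is not, it chooses $b=j$.
\item[(S2)] In the real duel, $\mu'$ matches each pair of open occurrences that have the same label and have not yet
been matched.
\item[(S3)] The imaginary opponent makes the choice in $X_r$ in each open positive occurrence, and in $\neg Y_r$ in
each open negative occurrence. Each choice is an independent uniform number in $\{1,\dots,m\}$.
\end{itemize}
By (S1), the label $(P,a,b)$ can belong only to a positive occurrence numbered $a$ and a negative occurrence numbered
$b$. So the matches in (S2) are legitimate, and the imaginary opponent makes at most one choice in each slot.

Call a step \emph{major} if it is an outer step or a choice of $a$ or $b$ by $\mu$. A service is due after the first
block of $\mu$, and after each later block of $\mu$ that contains a major step. If that service includes a step of the
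imaginary opponent, its steps form the opponent's next block and the simulation continues. If it includes none, or if
no service is due, $\mu'$ ends its block in the real duel. If the real opponent then stops, so does the imaginary one.
If the real opponent makes a block, the imaginary opponent's next block consists of the same steps followed by a service.

There are at most $d+\ell$ major steps, hence at most $R$ services. No major step comes after the last service. Fixing all
random choices in advance turns this description into a distribution on pure strategies, so $\mu'$ is a plan. It does not
depend on any world.

\medskip
\emph{An informed opponent.} Fix $v$ and a pure strategy $\tau$ attaining the minimum in $g_{\mu'}(v)$. For each slot $s$
draw an independent uniform \emph{key} $\kappa_s\in\{1,\dots,m\}$. Extend $v$ to a random world $v'$ of $E$ by making
$k_{s,c}$ true iff $c=\kappa_s$.

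Let $\bot$ play the duel on $E$ as the imaginary opponent does when the real opponent is $\tau$. This is possible because
the duel on $F$ can be reconstructed from the history of the duel on $E$. We change only the source of the numbers in (S3).
Let $H$ be the current formula of the duel on $F$, just after (S2). If $H$ holds in $v$, the numbers are drawn as before.
Otherwise let $\alpha$ be the first extension of $v$ that falsifies $\|H\|$. Call an occurrence a \emph{target} if its
literal in $H$ is a surface literal and is either general or false under $\alpha$. In each open target, $\bot$
\emph{uses the key}: its choice is the key of the slot concerned. Elsewhere it draws a fresh uniform number.

A key is inspected only when it is used, and it is used at most once. Thus each number chosen in (S3) is uniform and
independent of everything before it, including the pure strategy drawn from $\mu$. The history therefore has the same
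distribution as in the simulation. In particular, the final formula $H$ of the duel on $F$ holds in $v$ with probability
$g_{\mu'}(v)$.

The history determines which keys were used. Conditional on it, the unused keys are still uniform. Call it an
\emph{accident} if some choice by either player, in a slot whose key is never used, equals that key. At most $2R\ell$
choices are made in slots. So an accident has probability at most $2R\ell/m\le\varepsilon$.

\medskip
\emph{The outcome.} Suppose that the final $H$ does not hold in $v$ and that there is no accident. Let the last service be
the $r$th. The formula just after its part (S2) was already $H$. We show that, at the end, every target of that service has
an elementarization that is false in $v'$. Recall that an $X_t$ with no choice made counts as true, and a $Y_t$ with no
choice made counts as false. No key with index $t>r$ was used. So in every open occurrence $X_t$ is true and $Y_t$ is false
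for all $t>r$, and $D_R$ has the truth value of $D_r$.

\emph{Case 1: the target is not open.} By (S1), it is waiting for a choice by $\top$. Its elementarization is $\bot$.

\emph{Case 2: the target is open and negative.} The key of its $Y_r$ was used. So $Y_r$ and $D_r$ are true, and $\neg D_R$
is false.

\emph{Case 3: the target is open and positive.} The key of its $X_r$ was used, so $X_r$ is false. The key of its $Y_r$ could
have been used only in the last service, in an open negative occurrence with the same label. Such an occurrence is matched with
ours. Its literal is then true under $\alpha$, so it is not a target. Hence that key was not used and $Y_r$ is false. Therefore
$D_r$ and $D_R$ are false.

Since $\alpha$ falsifies $\|H\|$, monotonicity shows that the final formula of the duel on $E$ does not hold in $v'$.

So $\mu$ wins with probability at most $g_{\mu'}(v)+\varepsilon$, averaged over the keys and the opponent's other random numbers.
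For some fixed values of these, the same bound holds. They give the required world $v'$ and a pure strategy of $\bot$.
\end{proof}

\section{The completeness of $\PCL$}\label{scompl}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Obtain $E$ from Lemma~\ref{mol} for $F$ and $\varepsilon/2$. Obtain $k$ from Lemma~\ref{patient} for $E$ and $\varepsilon/2$.
Obtain $n$ and $f$ from Lemma~\ref{fix} for $k$ and the set $S$ of worlds of $E$. To each elementary atom $p$ of $E$ assign the
Boolean combination that says
\[
\text{``$p$ is true in the world $f(\mathsf A(x_1),\dots,\mathsf A(x_n))$''}.
\]
Through the molecules, this gives a Boolean scheme for $F$. Under each of its instances, $F$ and $E$ denote the same game.

Let $A$ be undecidable, let $w$ be rational with $(w-\varepsilon)^+\notin W(F)$, and let $\M$ be a probabilistic machine. By
Lemma~\ref{poly}, it suffices to show that $\M$ does not solve $F$ with profile $w$ under the instance at $A$. For a world $v'$ of
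$E$, write $w(v')$ for the value of $w$ at the restriction of $v'$ to the atoms of $F$.

We first observe that every plan $\mu$ for $E$ has a world $v'$ with
\begin{equation}\label{bad}
g_\mu(v')<w(v')-\varepsilon/2 .
\end{equation}
Indeed, take $\mu'$ from Lemma~\ref{mol}. By Lemma~\ref{kuhn}, $g_{\mu'}\in W(F)$. Since $W(F)$ is downward closed, some $v$ has
$g_{\mu'}(v)<w(v)-\varepsilon$. The extension of $v$ given by Lemma~\ref{mol} satisfies (\ref{bad}).

For $\vec c\in\N^n$, let $e_{\vec c}$ be the finite valuation with $x_i=c_i$ for $i\le n$. Let $\mu_{\vec c}$ be the plan that
Lemma~\ref{patient} yields for $\M$ and $e_{\vec c}$. Let $h(\vec c\,)$ be the first world satisfying (\ref{bad}) for
$\mu_{\vec c}$. This world is computable from the plan, so $h$ is computable with $k$ mind changes. By Lemma~\ref{fix}, there is a
$\vec c$ with $h(\vec c\,)=f(A(\vec c\,))$.

At the valuation $e_{\vec c}$, the actual world of $E$ is therefore $v'=h(\vec c\,)$. By Lemma~\ref{patient}, against some
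environment strategy $\M$ wins there with probability at most
\[
g_{\mu_{\vec c}}(v')+\varepsilon/2<w(v').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Code effectively by numbers all triples $(F,j,\vec c\,)$, where $j\ge1$ and $\vec c$ is a tuple of values for the variables of the
scheme just built for $F$ and $\varepsilon=1/j$. When $x$ codes such a triple, let each atom of $F$ denote the constant game that it
denotes at $\vec c$ under the instance of that scheme at $A$. In all other cases let the atom denote $\bot$. This defines $^\circ$.
Each game is finite and static, and its description is computable from the triple and the string $A(\vec c\,)$.

If $\PCL\vdash F:w$, clause (a) supplies a machine. Otherwise $w\notin W(F)$. As $W(F)$ is closed, $(w-1/j)^+\notin W(F)$ for some $j$.
Given any probabilistic machine, repeat the preceding proof with $\varepsilon=1/j$, taking for $e_{\vec c}$ the finite valuation in
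which $x$ codes $(F,j,\vec c\,)$. It shows that the machine does not solve $F$ under $^\circ$ with profile $w$.
\end{proof}

\begin{remark}
If $\M$ has an oracle $Z$, the computation in Lemma~\ref{patient} goes through relative to $Z$ with the same $k$. So clauses (b) and (c)
hold, with the same interpretations, for machines with any oracle that does not compute $A$. In particular, every oracle that solves the
game in Corollary~\ref{det} computes $A$.
\end{remark}

\section{An extension to toggling connectives}\label{stog}

The language of $\mathbf{CL13}$ \cite{Japtog} adds the toggling connectives, written here as $\tgd$ and $\tgc$. In
$G_1\tgd\dots\tgd G_n$ all components are played in parallel. Player $\top$ may \emph{select} a component at any time, and the first is
selected initially. It wins iff it selects only finitely often and wins the component selected last. The connective $\tgc$ is dual.

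In this section machines are deterministic. A formula is \emph{uniformly valid} if one machine wins it under all interpretations. The
formula $p\tgd\neg p$ is not uniformly valid. By Shoenfield's limit lemma, however, it is computable whenever $p$ is a finitary $\Delta_2$
predicate. So Boolean interpretations over a $\Delta_2$ predicate cannot refute every formula that fails to be uniformly valid. This turns
out to be the only obstacle.

\begin{theorem}\label{tog}
Let $F$ be a formula of the language with toggling connectives.
\begin{enumerate}
\item If $A$ is not $\Delta_2$, then $F$ is computable under all Boolean interpretations over $A$ iff $F$ is uniformly valid.
\item Let $A$ be $\Delta_2$ and undecidable, and let $F$ be elementary-base with atoms $p_1,\dots,p_n$. Put
$T=(p_1\tgd\neg p_1)\wedge\dots\wedge(p_n\tgd\neg p_n)$. Then $F$ is computable under all Boolean interpretations over $A$ iff $T\to F$ is
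uniformly valid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be elementary-base. Steps now include selections, and they may be made in all components of a toggling subformula. A \emph{state}
is a reachable formula with its selected components marked. There are finitely many states. Consider the game in which the players alternate
forever, each making one step or passing. It is played on a finite graph whose edges are these steps and passes.

Only selections can occur infinitely often in a play. The \emph{limit formula} of a play is formed like the elementarization of its eventual
formula. A toggling subformula is replaced by the component selected last. If selections in it never cease, it is replaced by $\bot$ in the case
of $\tgd$ and by $\top$ in the case of $\tgc$. A legal run performing the steps of the play is won by $\top$ iff the limit formula is true.

Declare $\top$ the winner of the graph game if the limit formula is a tautology. This depends only on the set of edges used infinitely often. By the
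B\"uchi--Landweber theorem \cite{BL}, in every game of that kind on a finite graph, one player has a finite-state winning strategy.

\medskip
(1) Only one direction needs proof. Obtain $E$ from $F$ by replacing each general atom $P$ with a formula of the form (\ref{two}) whose entries are
distinct new atoms $q^P_{ab}$. Here $m\ge2$ is at least the number of occurrences of general literals in $F$.

Suppose that $\top$ has a finite-state winning strategy for $E$. We show that $F$ is uniformly valid. A machine for $F$ runs the strategy against an
imaginary opponent and performs its outer steps. In each turn, that opponent makes a pending choice of $a$ or $b$ as in (S1), if there is one. Otherwise
the machine reads the next move of the real environment, if any. The opponent repeats that move if it is an outer step, and passes in all other cases.
When two undeleted occurrences have become $q^P_{ij}$ and $\neg q^P_{ij}$, the machine links them and copies between them as in Section~\ref{ssound}.

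In the limit formula, an occurrence that is not open appears as $\bot$. Each atom $q^P_{ab}$ survives in at most one literal or in one linked pair. Make
the single literals false, and give the atom of a surviving pair the outcome of its positive occurrence. The limit formula is true under this assignment,
together with the actual world. As in Section~\ref{ssound}, the machine wins.

So if $F$ is not uniformly valid, $\bot$ has a finite-state winning strategy $\mathcal C$ for $E$. Apply Lemma~\ref{fix} with $S$ the set of worlds of $E$
and $k$ the number of edges of the graph, and form a scheme as in Section~\ref{scompl}. Let $\mathcal C$ play against a machine $\M$ at $e_{\vec c}$, one
round per clock cycle. We count idle moves as passes, and treat $\M$ as silent from its first illegal move on.

The play is computable from $\vec c$. For each edge, the statement that it is used only finitely often is $\Sigma_2$, hence recursively enumerable in
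$\emptyset'$. So the first world $h(\vec c\,)$ that falsifies the limit formula is computable relative to $\emptyset'$ with $k$ mind changes. Since
$A\not\le_T\emptyset'$, Lemma~\ref{fix} gives a $\vec c$ at which $h(\vec c\,)$ is the actual world. There $\M$ loses.

\medskip
(2) By the limit lemma, $T$ is computable under every Boolean interpretation over $A$. Computability is closed under modus ponens \cite{Japfin}. This gives
one direction.

Suppose that $T\to F$ is not uniformly valid. By the argument above, $\bot$ has a finite-state winning strategy $\mathcal C$ for it. The number of selections
that $\mathcal C$ makes in the antecedent is bounded by a constant $k$. For otherwise, in some play, the same vertex and memory state would occur twice with
such a selection in between. By repeating that segment forever, $\top$ would make the limit formula a tautology.

Apply Lemma~\ref{fix} with this $k$ and the set of worlds of $F$, and form the scheme. Let $\mathcal C$ play against a machine $\M$ for $F$ at $e_{\vec c}$,
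keeping its selections in the antecedent to itself. Its final selections describe a world $h(\vec c\,)$, which is computable with $k$ mind changes and no oracle.
No other world makes the antecedent true in the limit. Since $\mathcal C$ wins, $h(\vec c\,)$ falsifies the limit formula of the play of $F$. As $A$ is
undecidable, Lemma~\ref{fix} again gives a valuation at which $\M$ loses.
\end{proof}

We do not determine winning probabilities in the presence of toggling connectives. The proof of Lemma~\ref{patient} uses a bound on the length of a run, and
toggling removes that bound.

\end{document}
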